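# A short proof of the complete continuity of weighted Dirac spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Wu proved that the eigenvalues, eigenspaces and spectral projectors of $D\psi=\lambda A\psi$ are continuous under weak $L^p$ convergence of the weight $A$, for $p>n$. We prove their theorem in full, on closed manifolds and under the chiral boundary condition at once, by showing that eigenbases subconverge to eigenbases. The convergence argument takes about a page and needs no min–max principle, bootstrap or perturbation theory. It also gives continuity of the eigenvalues at the critical exponent $p=n$ when the weights do not concentrate.

## 1. Introduction

### The theorem

Let $(M^n,g)$, $n\ge2$, be a compact Riemannian spin manifold with Dirac operator $D$. We regard the complex spinor bundle as a real Euclidean bundle and treat two cases together.

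* $M$ is closed.
* $M$ has a smooth boundary that meets every component, the spinor bundle has a chirality operator $\omega$, and we impose the chiral condition $\mathbf n\cdot\omega u=u$ on $\partial M$.

Let $W_r$ be the space of $W^{1,r}$ spinors that satisfy the boundary condition, if there is one. Write $\langle u,v\rangle$ for the integral over $M$ of the pointwise inner product. Fix $n<p<\infty$ and the conjugate exponents
$$q=\frac{2p}{p+1},\qquad q'=\frac{2p}{p-1}.$$

A *weight* is an $L^p$ endomorphism $B$ of the spinor bundle that is symmetric and positive definite almost everywhere. It defines a Hilbert space $L^2_B$ with inner product $(u,v)_B=\langle Bu,v\rangle$. An *eigenspinor of $B$* with eigenvalue $\lambda$ is a nonzero $u\in W_q$ with
$$Du=\lambda Bu .$$
The eigenspace for $\lambda=0$ is $N=\ker D$, whatever the weight. The nonzero eigenvalues are listed with multiplicity:
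$$\cdots\le\lambda_{-2}(B)\le\lambda_{-1}(B)<0<\lambda_1(B)\le\lambda_2(B)\le\cdots .$$
We add $h=\dim N$ further indices $0_1,\dots,0_h$, with $\lambda_{0_i}(B)=0$. An *eigenbasis of $B$* is an orthonormal basis $(\varphi_k)$ of $L^2_B$ in which each $\varphi_k$ is an eigenspinor with eigenvalue $\lambda_k(B)$. Section 2 shows that these objects exist.

**Theorem 1** (Qiu–Wu [9, Theorems 1.1 and 5.5]). *Let $A_m,A$ be weights with $A_m\rightharpoonup A$ weakly in $L^p$, and let $(\varphi_k^m)_k$ be any eigenbasis of $A_m$. Let $0<\alpha<1-n/p$ and $0<s<1$. Then the following hold as $m\to\infty$.*

*(i) For every $k$, $\lambda_k(A_m)\to\lambda_k(A)$.*

*(ii) For every $k$, the distance from $\varphi_k^m$ to the $\lambda_k(A)$-eigenspace of $A$ tends to zero, both in $C^\alpha$ and in $H^s$.*

*(iii) Let $\mu$ be an eigenvalue of $A$, let $J=\{k:\lambda_k(A)=\mu\}$, and put*
$$P_mu=\sum_{k\in J}\langle u,A_m\varphi_k^m\rangle\,\varphi_k^m .\tag{1}$$
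*Let $P$ be the projector given by the same formula for $A$ and any eigenbasis of $A$. Then $P_m\to P$ in operator norm on $H^s$.*

The Hölder exponent chosen in [9] lies in the range above. No uniform lower bound on the weights is assumed, and harmonic spinors are allowed.

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [9]. It follows the plan of Wen, Yang and Zhang [12] for the Dirichlet Laplacian. It uses:

1. a min–max formula for all nonzero eigenvalues, extending one of Ammann [1];
2. quantitative eigenspinor estimates, obtained by an $L^r$ bootstrap with separate control of the harmonic part;
3. test spinors built by solving an auxiliary Dirac equation for each $m$;
4. an induction on $k$ to identify the limiting eigenvalues;
5. a further test-spinor construction and a spectral gap argument for the projectors.

These steps are then repeated for the boundary problem.

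Later results have different hypotheses. Qiu and Wu [10] control the whole spectrum in an arsinh metric, for uniformly positive weights varying continuously in $W^{1,p}$. Martynyuk [8] treats nonnegative scalar weights, which may vanish, under strong $L^n$ convergence. For the Laplacian there is also a continuity theory for measures as weights [4].

### What is new

The main contribution is the proof. We obtain all of Theorem 1 from one statement.

**Theorem 2.** *Under the hypotheses of Theorem 1, there are a subsequence and an eigenbasis $(\phi_k)$ of $A$ such that, for every $k$,*
$$\lambda_k(A_m)\to\lambda_k(A),\qquad \varphi_k^m\rightharpoonup\phi_k\ \text{ weakly in }W^{1,p}.$$

Two observations replace steps 1–5.

* Eigenspinors normalised in the sup norm are compact after a single use of the elliptic estimate.
* Let $G$ be the Green operator of $D$. The quadratic form
$$Q_B(u)=\langle GBu,Bu\rangle$$
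is weakly continuous in $B$, and equals $1/\lambda$ on a unit eigenspinor with eigenvalue $\lambda\neq0$. This prevents any eigenspinor of $A$ from being missed in the limit.

The same argument proves Theorem 6, on the exponent $p=n$, which to my knowledge is new.

From [9] I keep the operator $T$ and the truncation idea in Section 2, and the use of formula (1) at the end. Proving spectral convergence by compactness is a classical strategy; see [2, 5]. The dimension count in Proposition 3(b) is also a classical device; compare [7]. No result from these sources is assumed.

## 2. One fixed weight

This section sets up the objects in the statement. It involves no sequence of weights and no uniform estimates.

### Standard inputs

We use the spectral theorem for compact symmetric operators, the invariance of the Fredholm index under compact perturbations, and the compact Sobolev embeddings
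$$W^{1,p}\Subset C^\alpha,\qquad W^{1,p}\Subset H^s\Subset L^2,\qquad W^{1,q}\Subset L^{q'} .$$
The last holds because $1/q-1/q'=1/p<1/n$. We also use two facts about the *unweighted* operator.

**(E)** For $1<r<\infty$, the kernel $N$ of $D:W_r\to L^r$ is a finite-dimensional space of smooth spinors, independent of $r$. The range is $\{f\in L^r:\langle f,N\rangle=0\}$, so $D$ has Fredholm index zero. Let $\pi$ be the $L^2$-orthogonal projection onto $N$. The Green operator $G:L^r\to W_r$, defined by $DG=1-\pi$ and $\pi G=0$, is bounded, satisfies $GD=1-\pi$, and is symmetric on $L^2$.

On a closed manifold this is standard elliptic theory; see [6, Chapter III] and [11, Chapter 13]. For the chiral condition, $D:W_r\to L^r$ is an isomorphism by [3, Theorem 1.1], and $G$ is symmetric because the boundary term in Green's formula vanishes.

**(S)** $D$ has infinitely many eigenvalues of each sign.

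Indeed, choose a smooth real function $\chi$ and a smooth spinor $u$, supported in the interior, with $c=\langle i\nabla\chi\cdot u,u\rangle\ne0$. Then $\langle D(e^{it\chi}u),e^{it\chi}u\rangle=\langle Du,u\rangle+ct$ for all real $t$, so $D$ is bounded neither above nor below.

Since $G:L^q\to L^{q'}$ is bounded, $\langle Gf,f'\rangle$ is a continuous symmetric form on $L^q$. In particular,
$$\langle Du,v\rangle=\langle Du,GDv\rangle=\langle u,Dv\rangle\qquad\text{for }u,v\in W_q .$$

**Proposition 3.** *Let $B$ be a weight.*

*(a) $L^2_B$ has an orthonormal basis of eigenspinors $\varphi_k$. Each bounded interval contains only finitely many of their eigenvalues $\lambda_k$, counted with multiplicity. If $u\in L^2_B$ is $B$-orthogonal to $N$, then*
$$Q_B(u)=\sum_{\lambda_k\ne0}\frac{(u,\varphi_k)_B^2}{\lambda_k}.\tag{2}$$

*(b) Every eigenspinor lies in $W_p$.*

*(c) There are infinitely many eigenvalues of each sign.*

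*Proof.* (a) Hölder's inequality gives
$$\|Bu\|_{L^q}\le\|B\|_{L^p}^{1/2}\|u\|_B,\qquad \|u\|_B\le\|B\|_{L^p}^{1/2}\|u\|_{L^{q'}} .$$
Let $H$ be the orthogonal complement of $N$ in $L^2_B$, and let $\Pi$ be the orthogonal projection onto $H$. The operator $T=\Pi GB$ on $H$ is compact, because $W^{1,q}\Subset L^{q'}$. It is symmetric, because $(Tu,v)_B=\langle GBu,Bv\rangle$.

For $u\in H$ we have $Tu\in W_q$ and $DTu=Bu$. Hence $T$ is injective, and $Tu=u/\lambda$ implies $Du=\lambda Bu$. Conversely, if $u\in W_q$ and $Du=\lambda Bu$ with $\lambda\ne0$, then $u\in H$ and $\lambda Tu=\Pi GDu=u$. Since $Q_B(u)=(Tu,u)_B$, the spectral theorem for $T$ gives (a).

(b) Let $E\subset W_q$ be the $\lambda$-eigenspace. Since $W_p\Subset C^0$, the operator $L=D-\lambda B:W_p\to L^p$ is a compact perturbation of $D$, so it has index zero. By symmetry, $E$ annihilates the range of $L$. Therefore
$$\dim E\le\operatorname{codim}\operatorname{ran}L=\dim\ker L=\dim(E\cap W_p),$$
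and so $E\subset W_p$.

(c) Suppose that only finitely many basis vectors $e_1,\dots,e_d$ have eigenvalue $\ge0$. By (S), some nonzero finite combination $f$ of unweighted eigenspinors with positive eigenvalues satisfies $\langle f,e_i\rangle=0$ for all $i$. Then $\langle Gf,f\rangle>0$. Put
$$u_j=\mathbf 1_{\{B\ge1/j\}}B^{-1}f\in L^2_B,\qquad r_j=u_j-\sum_i\langle Bu_j,e_i\rangle e_i .$$
We have $Bu_j\to f$ in $L^2$, and hence $Br_j\to f$ in $L^q$. Thus $Q_B(r_j)\to\langle Gf,f\rangle>0$. But (2) gives $Q_B(r_j)\le0$, a contradiction. For the negative eigenvalues, replace $D$ by $-D$. ∎

## 3. The proof

Let $A_m,A$ be weights with $A_m\rightharpoonup A$ in $L^p$. In particular, $\sup_m\|A_m\|_{L^p}<\infty$.

**Lemma 4.** *If continuous spinors satisfy $u_m\to u$ and $v_m\to v$ uniformly, then*
$$A_mu_m\rightharpoonup Au\ \text{ in }L^p,\qquad (u_m,v_m)_{A_m}\to(u,v)_A,\qquad Q_{A_m}(u_m)\to Q_A(u).$$

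*Proof.* Write $A_mu_m=A_m(u_m-u)+A_mu$. The first term tends to zero in $L^p$, and the second tends weakly to $Au$. This gives the first claim, and hence the second. Since $G:L^p\to C^0$ is compact, $GA_mu_m\to GAu$ uniformly. The third claim is now the second with $v_m=GA_mu_m$. ∎

**Lemma 5.** *Let $u_m$ be an eigenspinor of $A_m$ with $\|u_m\|_{A_m}=1$ and eigenvalue $\tau_m\to\tau\in\mathbb R$. Then a subsequence converges, weakly in $W_p$ and uniformly, to an eigenspinor $u$ of $A$ with $\|u\|_A=1$ and eigenvalue $\tau$.*

*Proof.* By Proposition 3(b) we may put $v_m=u_m/\|u_m\|_\infty$. Then
$$v_m=\tau_mGA_mv_m+\pi v_m\tag{3}$$
is bounded in $W_p$. A subsequence therefore converges, weakly in $W_p$ and uniformly, to some $v$ with $\|v\|_\infty=1$. By Lemma 4, $Dv=\tau Av$ and $\|v_m\|_{A_m}\to\|v\|_A$. This limit is positive, because $v\ne0$ and $A$ is positive definite almost everywhere. Hence $u_m=v_m/\|v_m\|_{A_m}$ converges in the same sense to $u=v/\|v\|_A$. ∎

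### Proof of Theorem 2

**Step 1: extraction.** By Lemma 5 and a diagonal argument, pass to a subsequence along which, for every $k$,
$$\lambda_k(A_m)\to t_k\in[-\infty,\infty],$$
and, whenever $t_k$ is finite, $\varphi_k^m\to\phi_k$ weakly in $W_p$ and uniformly. Each such $\phi_k$ is an eigenspinor of $A$ with eigenvalue $t_k$. By Lemma 4, the $\phi_k$ are $A$-orthonormal. In particular, $\phi_{0_1},\dots,\phi_{0_h}$ span $N$.

**Step 2: the $\phi_k$ span every eigenspace of $A$.** Suppose not. Distinct eigenspaces are $A$-orthogonal, so there is an eigenspinor $\psi$ of $A$, with $\|\psi\|_A=1$, that is $A$-orthogonal to every $\phi_k$. Its eigenvalue $\mu$ is nonzero by Step 1.

The set $I=\{k:|t_k|\le2|\mu|\}$ contains $0_1,\dots,0_h$, and it is finite by Proposition 3(a). For large $m$,
$$|\lambda_k(A_m)|>2|\mu|\qquad\text{for all }k\notin I,$$
since by monotonicity it suffices to check the least positive and the greatest negative index outside $I$. Put
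$$r_m=\psi-\sum_{k\in I}(\psi,\varphi_k^m)_{A_m}\,\varphi_k^m .$$
The expansion of $r_m$ in the eigenbasis of $A_m$ involves only indices outside $I$. So (2) gives, for large $m$,
$$|Q_{A_m}(r_m)|\le\frac{\|r_m\|_{A_m}^2}{2|\mu|}.$$
By Lemma 4, each coefficient $(\psi,\varphi_k^m)_{A_m}$ with $k\in I$ tends to $(\psi,\phi_k)_A=0$. Thus $r_m\to\psi$ uniformly, and Lemma 4 lets us pass to the limit:
$$\frac1{|\mu|}=|Q_A(\psi)|\le\frac1{2|\mu|}.$$
This is a contradiction.

**Step 3: the labels agree.** By Step 2, the finite $t_k$ list the eigenvalues of $A$ with multiplicity. The eigenvalue $0$ is used up by the indices $0_1,\dots,0_h$, and weak inequalities survive limits. Hence
$$\cdots\le t_{-2}\le t_{-1}<0<t_1\le t_2\le\cdots .$$
Since $A$ has infinitely many eigenvalues of each sign, every $t_k$ is finite and equals $\lambda_k(A)$. So $(\phi_k)$ is an eigenbasis of $A$. ∎

### Proof of Theorem 1

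Each assertion says that a sequence of numbers tends to zero. Theorem 2 applies to every subsequence of $(A_m)$, so it suffices to prove the assertions along a subsequence given by Theorem 2.

Along such a subsequence (i) holds. The compact embeddings of $W^{1,p}$ give $\varphi_k^m\to\phi_k$ in $C^\alpha$ and in $H^s$, which proves (ii).

By Lemma 4, $A_m\varphi_k^m\rightharpoonup A\phi_k$ in $L^p$, and hence in $L^2$. Since $H^s\Subset L^2$, the functionals $\langle\,\cdot\,,A_m\varphi_k^m\rangle$ converge to $\langle\,\cdot\,,A\phi_k\rangle$ in the norm of $(H^s)^*$. Thus each of the finitely many rank-one terms in (1) converges in operator norm on $H^s$. The limit of their sum is $\sum_{k\in J}\langle\,\cdot\,,A\phi_k\rangle\phi_k=P$, which proves (iii). ∎

## 4. Two complements

Nothing in this section is needed for Theorem 1.

### The critical exponent

At $p=n$, concentration of the weights can destroy the continuity of the eigenvalues [9, §4.1]. Our proof shows that continuity holds when there is no concentration. We keep the definitions of Section 1 with $p=n$, so that $q=2n/(n+1)$ and $q'=2n/(n-1)$. The embedding $W^{1,q}\subset L^{q'}$ is now continuous but not compact.

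**Theorem 6.** *Let $A_m,A$ be $L^n$ weights with $A_m\rightharpoonup A$ in $L^n$, and suppose that*
$$\lim_{R\to\infty}\ \sup_m\int_{\{|A_m|>R\}}|A_m|^n=0 .\tag{4}$$
*Then $\lambda_k(A_m)\to\lambda_k(A)$ for every $k$. Along a subsequence, any chosen eigenbases of the $A_m$ converge term by term in $L^{q'}$ to an eigenbasis of $A$.*

Condition (4) holds if $A_m\to A$ strongly in $L^n$. It also holds if $(A_m)$ is bounded in $L^r$ for some $r>n$.

*Proof.* We first show:

**(C)** If $(v_m)$ is bounded in $L^{q'}$, then $(GA_mv_m)$ is relatively compact in $L^{q'}$.

Split $A_m=\mathbf 1_{\{|A_m|\le R\}}A_m+\mathbf 1_{\{|A_m|>R\}}A_m$. For fixed $R$, the first part contributes a relatively compact sequence, because $G$ is compact on $L^{q'}$. The second part contributes at most $C\|\mathbf 1_{\{|A_m|>R\}}A_m\|_{L^n}$ in norm, by Hölder's inequality and the boundedness of $G:L^q\to L^{q'}$. By (4), this is uniformly small for large $R$. So $(GA_mv_m)$ is totally bounded, which proves (C).

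Applied to a constant sequence of weights, (C) shows that $GB$ is compact on $L^{q'}$ for every $L^n$ weight $B$. The operator $T$ of Proposition 3 maps $H$ boundedly into $L^{q'}$. Hence $T^2$ is compact on $H$, and so is $T$, since it is symmetric. Parts (a) and (c) of Proposition 3 now follow as before.

Lemma 4 holds with convergence in $L^{q'}$ in place of uniform convergence, and with $L^q$ in place of $L^p$. Its proof changes only in that (C) supplies the strong convergence of $GA_mu_m$.

In Lemma 5, normalise by $\|v_m\|_{L^{q'}}=1$. By (3) and (C), the sequence $(v_m)$ is bounded in $W_q$ and relatively compact in $L^{q'}$. So the lemma holds with weak convergence in $W_q$ and strong convergence in $L^{q'}$.

Steps 1–3 now apply word for word with these modes of convergence. They apply to every subsequence, so the full sequences of eigenvalues converge. ∎

### Comparison

Formula (2) also gives the comparison theorem [9, Theorem 1.3]. The argument is that of Qiu and Wu, written in the present variables.

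**Proposition 7.** *If $B\le C$ are weights, then $|\lambda_k(C)|\le|\lambda_k(B)|$ for every $k$.*

*Proof.* Replacing $D$ by $-D$ if necessary, we may assume $k>0$. Let $u$ range over the span of the first $k$ positive eigenspinors of $B$, and put $v=C^{-1}Bu$. Since $Cv=Bu$, the spinor $v$ is $C$-orthogonal to $N$ and $Q_C(v)=Q_B(u)$. Since $C^{-1}\le B^{-1}$, we have $\|v\|_C\le\|u\|_B$. Choose $u\ne0$ so that $v$ is $C$-orthogonal to the first $k-1$ positive eigenspinors of $C$. Then (2) gives
$$\frac{\|u\|_B^2}{\lambda_k(B)}\le Q_B(u)=Q_C(v)\le\frac{\|v\|_C^2}{\lambda_k(C)}\le\frac{\|u\|_B^2}{\lambda_k(C)} .\qquad∎$$
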